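\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\oP}{\overline\Pi}
\newcommand{\bF}{\mathbf F}
\newcommand{\bW}{\mathbf W}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bM}{\mathbf M}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\boldsymbol\Psi}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}

\title[Jacobi processes with two-sided jumps]{Jacobi processes with two-sided jumps as neuronal models: first passage and exit times}
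\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Onofrio, Patie and Sacerdote expressed the Laplace transform of the upward first passage time of a Jacobi process with downward jumps as a ratio of generalized hypergeometric functions. We let the process jump in both directions, and we allow all drifts and jump measures for which it exists. When the upward jumps are matrix-exponential of order $N$, the joint law of the passage time and the overshoot is given by a ratio of hypergeometric matrices of size $N+1$. This is optimal: the Laplace transform is a sum of $N+1$ products of a function of the starting point and a function of the level only for such jumps. For arbitrary upward jumps we obtain a limit formula with an error bound. We also solve the exit problem from an interval and the downward passage problem, by means of a scale matrix with an explicit Mellin transform.
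\end{abstract}
\maketitle

\section{Introduction}

In an integrate-and-fire model, a neuron emits a spike when its membrane potential first reaches a threshold, after which the potential is reset. The time between two spikes is therefore a first passage time. If the inhibitory and excitatory reversal potentials are taken into account, the potential stays in a bounded interval, and its diffusion approximation is a Jacobi process \cite{LLS}. Inputs that are too strong for this approximation have to be kept as jumps.

D'Onofrio, Patie and Sacerdote \cite{DPS} described strong inhibitory inputs by the non-local Jacobi processes of \cite{CPSV}, which live on $[0,1]$ and jump from $y$ to $e^{-r}y$ at rate $\Pi(dr)/y$. They assume that $\Pi$ has finite mass and finite mean, and that the drift makes $0$ an entrance boundary. Their main result \cite[Theorem 3.1]{DPS} states that the first passage time $T_a$ above $a$ satisfies
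\begin{equation}\label{eq:DPS}
\E_y[e^{-qT_a}]=F_q(y)/F_q(a),\qquad 0<y<a<1,
\end{equation}
for an explicit generalized hypergeometric function $F_q$. The proof needs the level to be reached continuously. Upward jumps and the exit from an interval are left as open problems in \cite[Sections 4 and 5]{DPS}. We know of no later solution, and the follow-up \cite{DL} is numerical.

More is known for other processes. L\'evy processes with rational jumps on one side are treated in \cite{AAP,LM}, and Ornstein--Uhlenbeck processes with exponential-type jumps on both sides in \cite{JJ,ZW}. For one-sided jumps, scale functions exist in great generality \cite{Noba}, and they have been described through Volterra equations for several models \cite{LP,CPRY,Vid}. Richardson \cite{Ric} reduced the master equation of a neuron with reversal potentials and exponentially distributed conductances to a differential system. None of these works gives formulas for Jacobi processes with jumps.

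Here we add to the model of \cite{DPS} the mirror-image jumps towards the excitatory reversal potential. Both jump measures may be infinite, and no boundary behaviour is prescribed. Our results are the following.
\begin{enumerate}
\item For arbitrary downward jumps and matrix-exponential upward jumps, \eqref{eq:DPS} holds with a matrix in place of $F_q$, and it also gives the overshoot (Theorem \ref{thm:main}).
\item For arbitrary jumps in both directions, the same formula holds in the limit along explicit matrices, with an error bound (Theorem \ref{thm:lim}).
\item A formula of this kind with finite matrices exists \emph{only} for matrix-exponential upward jumps (Theorem \ref{thm:iff}).
\item The exit from an interval and the passage below a level are given by a scale matrix with an explicit Mellin transform (Theorem \ref{thm:exit}). Corollary \ref{cor:scalar} specializes this to the model of \cite{DPS}.
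\end{enumerate}

We do not use intertwining. We replace the upward jumps by auxiliary unknowns, which is the analytic form of the embedding of phase-type jumps in \cite{AAP}. The resulting system acts on monomials through a two-term recurrence, so it can be solved by hypergeometric series. The shape of the exit identities is borrowed from Markov additive processes \cite{IP}. Results (2) and (3) rest on a gradient estimate, proved by doubling the variables as in \cite{IL}.

Section \ref{sec:model} introduces the model. Section \ref{sec:fpt} contains the main results and their proofs, and Section \ref{sec:firing} applies them to the firing activity. Two elementary lemmas are proved in the appendices.

\section{A Jacobi process with two-sided jumps as a neuronal model}\label{sec:model}

We rescale the potential so that the reversal potentials are $0$ and $1$. Fix $\sigma>0$, real numbers $\lambda,\mu$, and measures $\Pi_-,\Pi_+$ on $(0,\infty]$ with tails $\oP_\pm(r)=\Pi_\pm((r,\infty])$ such that
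\[
m_\pm=\int(1-e^{-r})\Pi_\pm(dr)=\int_0^\infty e^{-r}\oP_\pm(r)\,dr<\infty .
\]
Write $y_r=1-e^{-r}(1-y)$ and, for $0<y<1$,
\begin{equation}\label{eq:L}
\begin{split}
\cL f(y)={}&\frac{\sigma^2}2y(1-y)f''(y)+(\mu-\lambda y)f'(y)\\
&+\int\big(f(e^{-r}y)-f(y)\big)\frac{\Pi_-(dr)}y+\int\big(f(y_r)-f(y)\big)\frac{\Pi_+(dr)}{1-y}.
\end{split}
\end{equation}
A jump thus covers a fraction $1-e^{-r}$ of the distance to one of the reversal potentials. By Fubini's theorem,
\begin{equation}\label{eq:J}
\cL f=\cJ f+K_+f',\qquad \cJ f=\frac{\sigma^2}2y(1-y)f''+(\mu-\lambda y)f'-K_-f',
\end{equation}
where
\[
K_-h(y)=\int_0^\infty h(e^{-r}y)e^{-r}\oP_-(r)\,dr,\qquad K_+h(y)=\int_0^\infty h(y_r)e^{-r}\oP_+(r)\,dr .
\]
We use \eqref{eq:J} to define $\cL f$ at $0$ and $1$. Note that $|K_\pm h|\le m_\pm\|h\|_\infty$. For bounded $h$ the functions $K_\pm h$ are continuous on $(0,1)$, being convolutions in the variable $\log y$ or $\log(1-y)$. Hence $\cL f(y)$ makes sense when $f$ is Lipschitz on $[0,1]$ and $C^2$ near $y$.

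These operators belong to the class of polynomial jump-diffusions, and the next result is essentially contained in \cite[Theorem 2.3 and Lemma 4.1]{CLS}.

\begin{proposition}\label{prop:ex}
The closure of $\cL$, defined on polynomials, generates a Feller semigroup on $[0,1]$ if and only if
\begin{equation}\label{eq:A}
\mu\ge m_-\qquad\text{and}\qquad\lambda-\mu\ge m_+ .
\end{equation}
In this case the domain of the generator contains $C^2[0,1]$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{eq:L0}
\cL f(0)=(\mu-m_-)f'(0)+\int\big(f(1-e^{-r})-f(0)\big)\Pi_+(dr),
\end{equation}
and a symmetric formula holds at $1$. So \eqref{eq:A} implies the positive maximum principle. Then, for $q>0$, the operator $q-\cL$ is injective on the polynomials of degree at most $n$. It preserves this space, so it maps it onto itself, and the Hille--Yosida theorem \cite[Theorem 4.2.2]{EK} applies. Conversely, $f_n=(1-y)^n/n$ is maximal at $0$ and $\cL f_n(0)\to m_--\mu$. So the first condition is necessary, and the second follows by symmetry. Finally, polynomials are dense in $C^2[0,1]$ and $\cL:C^2[0,1]\to C[0,1]$ is bounded.
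\end{proof}

From now on \eqref{eq:A} is our only standing assumption, and $Y$ denotes the associated process. The setting of \cite{DPS} is the special case where $\Pi_+=0$, $\Pi_-$ is finite and $\lambda>\mu>\sigma^2/2+\int r\,\Pi_-(dr)$. The process $1-Y$ is of the same type as $Y$, with $\mu$ replaced by $\lambda-\mu$ and with $\Pi_\pm$ exchanged. By \eqref{eq:A},
\begin{equation}\label{eq:first}
\Big|\cL f-\frac{\sigma^2}2y(1-y)f''\Big|\le2\lambda\Lip(f),
\end{equation}
where $\Lip$ denotes the Lipschitz constant on $[0,1]$.

For $0<b<a<1$ and $I$ one of the intervals $[0,a)$, $(b,a)$, $(b,1]$, we set
\[
\tau_I=\inf\{t\ge0:Y_t\notin I\},\qquad u_{I,g}(y)=\E_y\big[e^{-q\tau_I}g(Y_{\tau_I});\tau_I<\infty\big].
\]
The spike time is $T_a=\tau_{[0,a)}$. Unless stated otherwise, $q>0$ and $g$ is Lipschitz on $[0,1]$. As $q$ and $g$ vary, the functions $u_{I,g}$ determine the joint law of the exit time and the exit position.

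\begin{lemma}\label{lem:dynkin}
Let $I=[0,a)$ or $(b,a)$, and let $u$ be Lipschitz on $[0,1]$ with $u|_{\bar I}\in C^2(\bar I)$. Then, for $y\in I$,
\[
u_{I,u}(y)=u(y)+\E_y\int_0^{\tau_I}e^{-qs}(\cL-q)u(Y_s)\,ds .
\]
The corresponding identity at time $\tau_I\wedge t$ holds for all $q\ge0$.
\end{lemma}

\begin{proof}
Take $\tilde u\in C^2[0,1]$ equal to $u$ on $\bar I$. Approximate $u'-\tilde u'$, boundedly and almost everywhere, by smooth functions vanishing on $\bar I$. Integrating, we get $u_k\in C^2[0,1]$ equal to $u$ on $\bar I$, such that $u_k\to u$ uniformly and, by \eqref{eq:J}, $\cL u_k\to\cL u$ boundedly on $I$. Apply Dynkin's formula to $u_k$ at $\tau_I\wedge t$, then let $k\to\infty$ and $t\to\infty$.
\end{proof}

\section{Jacobi processes with two-sided jumps and their first passage time problems}\label{sec:fpt}

\subsection{Laplace transform of first passage times}

For $\Re z\ge1$ we have $\cJ y^z=\psi(z)y^{z-1}-\eta(z)y^z$, where
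\[
\psi(z)=z\Big(\frac{\sigma^2}2(z-1)+\mu-\int_0^\infty e^{-zr}\oP_-(r)\,dr\Big),\qquad
\eta(z)=z\Big(\frac{\sigma^2}2(z-1)+\lambda\Big).
\]
Here $\psi(1)=\mu-m_-$, and $\Re(\psi(z)/z)>0$ for $\Re z>1$.

We say that $\Pi_+$ is \emph{matrix-exponential of order $N\ge0$} if
\begin{equation}\label{eq:ME}
\oP_+(r)=\alpha e^{-rA}\gamma,\qquad r>0,
\end{equation}
for a real row vector $\alpha$, a real column vector $\gamma$, and a real $N\times N$ matrix $A$ whose eigenvalues have non-negative real parts. Order $0$ means $\Pi_+=0$, and $N$ need not be minimal. All multiples of phase-type laws are of this form. Under \eqref{eq:ME} we define the matrices of size $N+1$
\[
\bP(z)=\begin{pmatrix}\psi(z)&0\\ z\gamma&z\,\Id\end{pmatrix},\qquad
\bH_q(z)=\begin{pmatrix}q+\eta(z)&-\alpha\\0&(z+1)\Id+A\end{pmatrix},\qquad
\bM_q(z)=\bP(z)^{-1}\bH_q(z-1).
\]
For $\Re z\ge1$ and $|y|<1$, the associated hypergeometric series are
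\begin{equation}\label{eq:F}
\bF_q(z;y)=\Id+\sum_{n\ge1}\bM_q(z+n)\cdots\bM_q(z+1)\,y^n,\qquad
\bF_q(y)=\bH_q(0)^{-1}\bP(1)+y\,\bF_q(1;y).
\end{equation}
Finally, let $\be=(1,0,\dots,0)^\top$ and
\[
\bK h(y)=\int_0^\infty h(y_r)e^{-r}e^{-rA}\gamma\,dr,\qquad
\mathbf g(a)=\begin{pmatrix}g(a)\\ \bK g'(a)\end{pmatrix}.
\]

\begin{theorem}\label{thm:main}
Let $\Pi_+$ be matrix-exponential. For $q>0$ and $0\le y<a<1$, the matrix $\bF_q(a)$ is invertible and
\begin{equation}\label{eq:main}
\E_y\big[e^{-qT_a}g(Y_{T_a})\big]=\be^\top\bF_q(y)\bF_q(a)^{-1}\mathbf g(a).
\end{equation}
In particular, $\E_y[e^{-qT_a}]$ is the upper left entry of $\bF_q(y)\bF_q(a)^{-1}$.
\end{theorem}

\begin{remark}\label{rem:DPS}
If $\mu>m_-$, the first series in \eqref{eq:F} also makes sense at $z=0$, and $\bF_q(0;y)=\bF_q(y)\bM_q(1)$ may replace $\bF_q(y)$ in \eqref{eq:main}. Write $\psi(z)=\frac{\sigma^2}2z\phi(z)$ and $q+\eta(z)=\frac{\sigma^2}2(z+\kappa)(z+\theta)$. For $N=0$,
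\begin{equation}\label{eq:scalarF}
\bF_q(z;y)=\sum_{n\ge0}\frac{(z+\kappa)_n(z+\theta)_n}{(z+1)_n\,\phi(z+1)\cdots\phi(z+n)}\,y^n .
\end{equation}
At $z=0$ this is the function ${}_2F_1(\kappa,\theta;\phi;y)$ of \cite{DPS}, and we recover \eqref{eq:DPS}.
\end{remark}

For an arbitrary $\Pi_+$ and $N\ge1$, we define $\Pi_+^{(N)}$ by the Kantorovich polynomial
\[
\oP_+^{(N)}(r)=\sum_{k=0}^{N-1}\binom{N-1}ke^{-kr}(1-e^{-r})^{N-1-k}\,N\int_{k/N}^{(k+1)/N}\oP_+(-\log t)\,dt .
\]
By Lemma \ref{lem:kant}, this is the tail of a measure with the same $m_+$, so \eqref{eq:A} is preserved. The measure is matrix-exponential with $A=\operatorname{diag}(0,1,\dots,N-1)$. The same lemma gives
\begin{equation}\label{eq:epsN}
\eps_N:=\int_0^\infty e^{-r}\big|\oP_+-\oP_+^{(N)}\big|\,dr\le\inf_{R>0}\Big(\frac{3R}{\sqrt N}+2\int_0^\infty e^{-r}(\oP_+-R)^+dr\Big).
\end{equation}
Thus $\eps_N\to0$ always, and $\eps_N=O(N^{-1/2})$ if $\Pi_+$ is finite.

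\begin{theorem}\label{thm:lim}
Let $\Pi_+$ be arbitrary, and let $u_N(y)$ be the right-hand side of \eqref{eq:main} computed with $\Pi_+^{(N)}$. There is a constant $C$, depending only on $\sigma,\lambda,q,a$, such that for all $0\le y<a$,
\[
\big|\E_y[e^{-qT_a}g(Y_{T_a})]-u_N(y)\big|\le C\big(\|g\|_\infty+\Lip(g)\big)\,\eps_N .
\]
\end{theorem}

One would prefer a formula like \eqref{eq:main}, without a limit, for every $\Pi_+$. No such formula exists, even for one value of $q$ and for $g=1$.

\begin{theorem}\label{thm:iff}
Fix $N\ge0$, $q>0$ and $c\in(0,1)$. There exist functions $F_0,\dots,F_N$ and $G_0,\dots,G_N$ such that
\begin{equation}\label{eq:sep}
\E_y[e^{-qT_a}]=\sum_{j=0}^NF_j(y)G_j(a),\qquad0\le y\le c<a<1,
\end{equation}
if and only if $\Pi_+$ is matrix-exponential of order $N$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

For a scalar function $u$ and an $\mathbb R^N$-valued function $\bv$, put
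\[
\bL\begin{pmatrix}u\\ \bv\end{pmatrix}=\begin{pmatrix}(\cJ-q)u+\alpha\bv\\(1-y)\bv'-(\Id+A)\bv+u'\gamma\end{pmatrix}.
\]
This operator acts on matrices column by column. Unlike $\cL$, it involves no values to the right of $y$.

\begin{lemma}\label{lem:series}
The series $\bF_q(z;y)$ converges uniformly in $\Re z\ge1$, and locally uniformly in $q\in\mathbb C$ and $|y|<1$. For $z=1$ and for real $z\ge2$, we have on $[0,1)$
\begin{equation}\label{eq:tele}
\bL\big[y^z\bF_q(z;y)\big]=y^{z-1}\bP(z),\qquad\text{and moreover}\qquad\bL\bF_q=0 .
\end{equation}
\end{lemma}

\begin{proof}
As $|z|\to\infty$ with $\Re z\ge2$, both $\psi(z)$ and $q+\eta(z-1)$ are equivalent to $\sigma^2z^2/2$. Hence $\bM_q(z)$ is bounded there and tends to $\left(\begin{smallmatrix}1&0\\-\gamma&\Id\end{smallmatrix}\right)$. This limit has spectral radius $1$, so for each $\eps>0$ it has norm less than $1+\eps$ in a suitable operator norm. The convergence follows.

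For a constant vector $\bc$, direct computation gives
\[
\bL[y^z\bc]=y^{z-1}\bP(z)\bc-y^z\bH_q(z)\bc,\qquad\bL\bc=-\bH_q(0)\bc .
\]
We may apply $\bL$ term by term, since the series converges in $C^2[0,a]$ for each $a<1$. The sum telescopes because $\bP(z+n+1)\bM_q(z+n+1)=\bH_q(z+n)$. This proves the first identity, and the case $z=1$ gives $\bL\bF_q=-\bP(1)+\bP(1)=0$.
\end{proof}

\begin{lemma}\label{lem:close}
Let $I$ and $u$ be as in Lemma \ref{lem:dynkin}, and let $\bv\in C^1(\bar I)$. Suppose that $\bL(u,\bv)=-f\be$ on $I$ and $\bv(a)=\bK u'(a)$. Then $\bv=\bK u'$ on $\bar I$, and $(\cL-q)u=-f$ on $I$.
\end{lemma}

\begin{proof}
The substitution $s=y_r$ gives
\[
\bK u'(y)=(1-y)^{-\Id-A}\int_y^1(1-s)^A\gamma\,u'(s)\,ds .
\]
So $\bK u'$ and $\bv$ both solve $(1-y)\bv'=(\Id+A)\bv-u'\gamma$ on $\bar I$, and they agree at $a$. Hence they coincide, and $\alpha\bv=K_+u'$ by \eqref{eq:ME}.
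\end{proof}

\subsubsection*{End of the proof of Theorem \ref{thm:main}}
Suppose that $\bF_q(a)\bc=\mathbf g(a)$. Set $(u,\bv)=\bF_q\bc$ on $[0,a]$, and $u=g$ on $[a,1]$. Then $u$ is Lipschitz, and $\bv(a)=\bK u'(a)$ because $\bK u'(a)$ depends only on $u|_{[a,1]}$. Lemmas \ref{lem:series} and \ref{lem:close} give $\cL u=qu$ on $[0,a)$, so $u=u_{[0,a),g}$ by Lemma \ref{lem:dynkin}.

Take first $g=0$. If $\bF_q(a)\bc=0$, we get $u=0$ and $\bv=\bK u'=0$ on $[0,a]$, hence $\bc=\bF_q'(0)\bc=0$. So $\bF_q(a)$ is invertible. For a general $g$, the choice $\bc=\bF_q(a)^{-1}\mathbf g(a)$ gives \eqref{eq:main}. \qed

\subsection{Proofs of Theorems \ref{thm:lim} and \ref{thm:iff}}

The main step is a gradient bound that does not depend on the jump measures. In this subsection $\Pi_+$ is arbitrary.

\begin{lemma}\label{lem:lip}
Let $I$ and $u$ be as in Lemma \ref{lem:dynkin}, with $\cL u=qu$ on $I$. Let $L_0$ be the essential supremum of $|u'|$ outside $I$.
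\begin{enumerate}
\item We have $\Lip(u)\le\max\big(L_0,|u'(a-)|,|u'(b+)|\big)$, where the last term is omitted if $I=[0,a)$.
\item At an endpoint $c\in(0,1)$ of $I$, the derivative taken from inside $I$ satisfies
\[
|u'(c)|\le\tfrac12\Lip(u)+C\|u\|_\infty .
\]
Here $C$ depends only on $\sigma,\lambda,q$ and on lower bounds for $c(1-c)$ and for the length of $I$.
\end{enumerate}
Consequently $\Lip(u)\le\max(L_0,2C\|u\|_\infty)$.
\end{lemma}

\begin{proof}
(1) Let $L$ exceed the maximum in the statement, and put $w(y)=u(y)-Ly$. Since $u$ can be replaced by $-u$, it suffices to show that $w$ is non-increasing. If it is not, choose $x<y$ such that
\[
w(y)-w(x)=\max_{0\le x'\le y'\le1}\big(w(y')-w(x')\big)>0 .
\]
Then $w\le w(y)$ on $[x,1]$ and $w\ge w(x)$ on $[0,y]$. By the choice of $L$, the function $w$ is strictly decreasing on a neighbourhood of each component of $[0,1]\setminus I$. Hence $x,y\in I$. We now compare $\cL w(y)$ with $\cL w(x)$.

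Maximality of the pair gives, for every $r$,
\[
w(y_r)-w(y)\le w(x_r)-w(x),\qquad w(e^{-r}y)-w(y)\le w(e^{-r}x)-w(x).
\]
The left side of the first inequality is non-positive, and $1/(1-y)\ge1/(1-x)$. So the upward jump term in \eqref{eq:L} is no larger at $y$ than at $x$.

Suppose $x>0$. The right side of the second inequality is non-negative and $1/y\le1/x$, so the downward jump term is also no larger at $y$ than at $x$. In addition, $w'(x)=w'(y)=0$ and $w''(y)\le0\le w''(x)$.

Suppose $x=0$. The second inequality shows that the downward jump term at $y$ is non-positive, and $w'(y)=0$, $w''(y)\le0$. In \eqref{eq:L0} we have $(\mu-m_-)w'(0)\ge0$.

In both cases $\cL w(y)\le\cL w(x)$. But $\cL$ maps the identity function to $\mu-m_-+m_+-\lambda y$, so
\[
\cL w(y)-\cL w(x)=q\big(u(y)-u(x)\big)+L\lambda(y-x)>0 .
\]
This is a contradiction.

(2) By \eqref{eq:first}, on $I\cap(0,1)$,
\begin{equation}\label{eq:u2}
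|u''(y)|\le\frac{2\big(2\lambda\Lip(u)+q\|u\|_\infty\big)}{\sigma^2y(1-y)} .
\end{equation}
On a subinterval of $\bar I$ with endpoint $c$ and length $\delta\le c(1-c)/2$, we have $y(1-y)\ge c(1-c)/2$. Taylor's formula on this subinterval gives $|u'(c)|\le2\|u\|_\infty/\delta+\frac\delta2\sup|u''|$. It remains to choose $\delta$ with $8\lambda\delta\le\sigma^2c(1-c)$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $\cL_k$ be the operator \eqref{eq:L} with $\Pi_+$ replaced by a measure whose tail converges to $\oP_+$ in $L^1(e^{-r}dr)$ as $k\to\infty$. Let $u_k\to u$ uniformly on $[0,1]$, with $\Lip(u_k)$ bounded. Suppose that $u_k\in C^2(J)$ and $\cL_ku_k=qu_k$ on a compact interval $J\subset(0,1)$. Then $u\in C^2(J)$, $u_k'\to u'$ uniformly on $J$, and $\cL u=qu$ on $J$.
\end{lemma}

\begin{proof}
The equation bounds $u_k''$ on $J$, so $u_k'\to u'$ uniformly there. Also $u_k'\to u'$ weakly-$*$ in $L^\infty(0,1)$, so $K_\pm u_k'\to K_\pm u'$ pointwise and boundedly on $(0,1)$. The difference between $K_+u_k'$ and the upward jump term of $\cL_ku_k$ tends to $0$ uniformly. By the equation, $u_k''$ converges boundedly on $J$ to a continuous function, which must be $u''$.
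\end{proof}

\subsubsection*{End of the proof of Theorem \ref{thm:lim}}
Extend $u_N$ by $g$ on $[a,1]$, and let $\cL_N$ and $K_+^{(N)}$ be the operators built from $\Pi_+^{(N)}$. By Theorem \ref{thm:main} and its proof, $\|u_N\|_\infty\le\|g\|_\infty$ and $\cL_Nu_N=qu_N$ on $[0,a)$. Lemma \ref{lem:lip} gives $\Lip(u_N)\le\max(\Lip(g),2C\|g\|_\infty)$. On $[0,a)$ we have
\[
|(\cL-q)u_N|=\big|(K_+-K_+^{(N)})u_N'\big|\le\eps_N\Lip(u_N).
\]
Lemma \ref{lem:dynkin}, applied to the process $Y$, gives $|u_{[0,a),g}-u_N|\le\eps_N\Lip(u_N)/q$. \qed

\medskip
Applying Lemma \ref{lem:stab} to $u_N$ on each interval $[\delta,a]$, we can pass to the limit in Lemma \ref{lem:lip}. This gives the following regularity statement.

\begin{lemma}\label{lem:reg}
For every $\Pi_+$, the function $u=u_{[0,a),g}$ is Lipschitz on $[0,1]$, belongs to $C^2(0,a]$, and satisfies $\cL u=qu$ on $(0,a)$. Moreover $\Lip(u)\le\max(\Lip(g),|u'(a-)|)$, and $\Lip(u)$ is bounded locally uniformly in $a\in(0,1)$.
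\end{lemma}

\subsubsection*{End of the proof of Theorem \ref{thm:iff}}
Sufficiency follows from Theorem \ref{thm:main}. Conversely, assume \eqref{eq:sep}. Put $u_a(y)=\E_y[e^{-qT_a}]$, which equals $1$ on $[a,1]$. The restrictions $u_a|_{[0,c]}$, $c<a<1$, span a space $E$ of dimension at most $N+1$. We have
\[
K_+h(y)=\int_y^1h(s)k(y,s)\,ds,\qquad k(y,s)=\frac1{1-y}\,\oP_+\Big(\log\frac{1-y}{1-s}\Big).
\]
For $0<y<c$, define linear forms on $E$ by
\[
\ell_y(u)=(\cJ-q)u(y)+\int_y^cu'(s)k(y,s)\,ds,\qquad\ell_*(u)=u(c).
\]
By Lemma \ref{lem:reg},
\[
\ell_y(u_a)=-\int_c^au_a'(s)k(y,s)\,ds,\qquad\ell_*(u_a)=1-\int_c^au_a'(s)\,ds .
\]
Take any $N+1$ points $x_0,\dots,x_N$ in $(0,c)$. The $N+2$ forms $\ell_*,\ell_{x_0},\dots,\ell_{x_N}$ are linearly dependent. So there are numbers $\zeta_*,\zeta_0,\dots,\zeta_N$, not all zero, such that
\[
\zeta_*=\int_c^au_a'(s)\big(\zeta_*+\vartheta(s)\big)\,ds\quad\text{for all }a\in(c,1),\qquad\text{where }\vartheta=\sum_i\zeta_ik(x_i,\cdot).
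\]
The function $\vartheta$ is bounded on $[c,1)$, and $\Lip(u_a)$ stays bounded as $a\downarrow c$. Hence $\zeta_*=0$. Put $\Theta(s)=\int_c^s\vartheta$. An integration by parts gives
\begin{equation}\label{eq:volt}
u_a'(a-)\,\Theta(a)=\int_c^au_a''(s)\Theta(s)\,ds .
\end{equation}
By Lemma \ref{lem:reg} with $g=1$,
\[
|u_a'(a-)|\ge\Lip(u_a)\ge1-u_a(0)\ge1-u_c(0)>0 .
\]
Together with \eqref{eq:u2}, this shows that $|u_a''(s)|\le C|u_a'(a-)|/(s(1-s))$, with $C$ independent of $a$. Gronwall's lemma applied to \eqref{eq:volt} now gives $\Theta=0$. Since $\vartheta$ is right-continuous, it vanishes on $[c,1)$.

With $t_i=\log\frac{1-x_i}{1-c}$, this says that the functions $\oP_+(t_i+\cdot)$ are linearly dependent on $[0,\infty)$. The points were arbitrary. So the translates $\oP_+(t+\cdot)$, $0<t<-\log(1-c)$, span a space of dimension at most $N$, and Lemma \ref{lem:kron} concludes the proof. \qed

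\subsection{First exit from an interval}

Let $\Pi_+$ be matrix-exponential again. We show in Lemma \ref{lem:W} that for each $y\in(0,1)$ there is a continuous matrix function $\bW_q(y,\cdot)$ on $(0,y]$ such that
\begin{equation}\label{eq:mellin}
\int_0^y\bW_q(y,x)\,x^{z-1}dx=y^z\,\bF_q(z;y)\,\bP(z)^{-1}\qquad\text{for all large }z .
\end{equation}
It is unique by Mellin inversion, and we call it the \emph{scale matrix}. We set $\bW_q(y,x)=0$ for $x>y$. For $x,y\ge b$, let
\[
f_{g,b}(x)=qg(b)+K_-\big(g'\mathbf 1_{(0,b)}\big)(x),\qquad
\bZ(y)=g(b)\be+\int_b^y\bW_q(y,x)\be\,f_{g,b}(x)\,dx .
\]
The superscript $\flat$ means that the first row is replaced by its derivative with respect to $y$.

\begin{theorem}\label{thm:exit}
Let $\Pi_+$ be matrix-exponential, $q>0$ and $0<b<y<a<1$. Then $\bW_q(a,b)$ and $\bW_q^\flat(a,b)$ are invertible, and the following identities hold.
\begin{enumerate}
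\item The exit from $(b,a)$ is given by
\[
u_{(b,a),g}(y)=\be^\top\Big(\bZ(y)+\bW_q(y,b)\bW_q(a,b)^{-1}\big(\mathbf g(a)-\bZ(a)\big)\Big).
\]
\item For $f$ continuous on $[b,a]$,
\[
\E_y\int_0^{\tau_{(b,a)}}e^{-qt}f(Y_t)\,dt=\int_b^a\be^\top\Big(\bW_q(y,b)\bW_q(a,b)^{-1}\bW_q(a,x)-\bW_q(y,x)\Big)\be\,f(x)\,dx .
\]
\item The first passage below $b$ is given by
\[
u_{(b,1],g}(y)=\be^\top\bZ(y)-\lim_{a\uparrow1}\be^\top\bW_q(y,b)\bW_q^\flat(a,b)^{-1}\bZ^\flat(a).
\]
\end{enumerate}
For arbitrary $\Pi_+$, formula (1) computed with $\Pi_+^{(N)}$ satisfies the error bound of Theorem \ref{thm:lim}, with $C$ depending also on $b$.
\end{theorem}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:exit} apply to both $Y$ and $1-Y$. They therefore cover all three types of interval as soon as \emph{one} of the two jump measures is matrix-exponential.
\end{remark}

In the model of \cite{DPS} all these quantities are scalars, and the limit in (3) can be evaluated.

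\begin{corollary}\label{cor:scalar}
Let $\Pi_+=0$, and write $W_q$, $Z$, $F_q$ for the scalars $\bW_q$, $\bZ$, $\bF_q$. With $F_q(z;y)$ given by \eqref{eq:scalarF},
\[
W_q(y,x)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}F_q(z;y)\Big(\frac yx\Big)^z\frac{dz}{\psi(z)},\qquad
\E_y\big[e^{-q\tau_{(b,a)}};Y_{\tau_{(b,a)}}\ge a\big]=\frac{W_q(y,b)}{W_q(a,b)} .
\]
There is a unique positive measure $\varrho$ on $(0,1]$ such that, for all large $n$,
\[
\int x^n\varrho(dx)=\frac{\psi(2)\cdots\psi(n)}{(q+\eta(1))\cdots(q+\eta(n))}.
\]
It has a positive continuous density $V$ on $(0,1)$, and
\[
u_{(b,1],g}(y)=Z(y)-\frac{W_q(y,b)}{V(b)}\int_{(b,1]}f_{g,b}\,d\varrho .
\]
\end{corollary}

\subsection{Proof of Theorem \ref{thm:exit}}

We construct the scale matrix from a Volterra equation, in the spirit of \cite{LP,CPRY}. In terms of $\xi=(u,u',\bv)$, the system $\bL(u,\bv)=\mathbf f=(f_0,\mathbf f_1)$ reads
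\begin{equation}\label{eq:sys}
\xi'=\mathcal B\xi+\mathbf D\mathbf f,\qquad\mathbf D(y)\mathbf f=\Big(0,\frac{2f_0}{\sigma^2y(1-y)},\frac{\mathbf f_1}{1-y}\Big),
\end{equation}
where
\[
\mathcal B(u,h,\bv)=\Big(h,\ \frac{2\big(qu-(\mu-\lambda y)h+K_-h-\alpha\bv\big)}{\sigma^2y(1-y)},\ \frac{(\Id+A)\bv-h\gamma}{1-y}\Big).
\]
There is a constant $C_0$ such that $|\mathcal B\xi(y)|\le\frac{C_0}{y(1-y)}\sup_{(0,y]}|\xi|$. Suppose we are given a bounded $\xi$ on $(0,x)$, a value $\xi(x)$, and a continuous $\mathbf f$. Picard iteration then gives a unique $C^1$ solution of \eqref{eq:sys} on $[x,1)$. If $\mathbf f=0$, Gronwall's lemma gives
\begin{equation}\label{eq:gron}
\sup_{(0,y]}|\xi|\le\Big(\frac{y(1-x)}{x(1-y)}\Big)^{C_0}\sup_{(0,x]}|\xi| .
\end{equation}
Let $\Xi(\cdot,x)$ be the matrix solution with $\mathbf f=0$ that vanishes on $(0,x)$ and satisfies $\Xi(x,x)=\mathbf D(x)$. It is jointly continuous for $0<x\le y<1$, because the Picard iterates are. We define $\bW_q$ by deleting the second row of $\Xi$. Then $\bW_q^\flat$ is obtained by deleting the first row instead.

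\begin{lemma}\label{lem:W}
If $\mathbf f$ is continuous on $[b,1)$ and vanishes on $(0,b)$, then $\int_0^y\Xi(y,x)\mathbf f(x)\,dx$ solves \eqref{eq:sys} on $[b,1)$. For $z>C_0+2$, the identity \eqref{eq:mellin} holds, and it also holds with $\flat$ applied to both sides.
\end{lemma}

\begin{proof}
We have $\Xi(y,x)=\mathbf D(x)+\int_x^y\mathcal B\,\Xi(\cdot,x)(s)\,ds$. Multiplying by $\mathbf f(x)$ and using Fubini's theorem, we get the first claim.

By \eqref{eq:gron}, $|\Xi(y,x)|\le Cx^{-1}(y/x)^{C_0}$ when $y$ is bounded away from $1$. So the same argument applies to $\mathbf f(x)=x^{z-1}\bc$, and it gives a solution on $(0,1)$ which is $O(y^{z-1})$ as $y\to0$. By \eqref{eq:tele}, the function $y^z\bF_q(z;y)\bP(z)^{-1}\bc$ gives another solution with the same bound. Apply \eqref{eq:gron} to their difference and let $x\to0$. Since $z-1>C_0$, the difference is zero.
\end{proof}

\subsubsection*{End of the proof of Theorem \ref{thm:exit}}
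For a vector $\bc$, put
\begin{equation}\label{eq:ansatz}
(u,\bv)=\bZ+\bW_q(\cdot,b)\bc\ \text{ on }[b,a],\qquad u=g\ \text{ on }[0,b].
\end{equation}
The function $u$ is continuous at $b$, since the first row of $\bW_q(b,b)$ vanishes. On $(b,1)$ we have $\bL(g(\cdot\wedge b),0)=-f_{g,b}\be$. So Lemma \ref{lem:W} shows that $\bL(u,\bv)=0$ on $(b,a)$.

(1) Suppose that $(u,\bv)(a)=\mathbf g(a)$, and extend $u$ by $g$ on $[a,1]$. Lemmas \ref{lem:close} and \ref{lem:dynkin} give $\bv=\bK u'$ and $u=u_{(b,a),g}$. For $g=0$, this shows that $\bW_q(a,b)\bc=0$ forces $u=0$ and $\bv=0$. Then $\mathbf D(b)\bc=0$, so $\bc=0$. Thus $\bW_q(a,b)$ is invertible, and solving for $\bc$ gives (1). The error bound for arbitrary $\Pi_+$ is proved exactly as Theorem \ref{thm:lim}, because Lemmas \ref{lem:dynkin} and \ref{lem:lip} cover $I=(b,a)$.

(2) Take $(u,\bv)(y)=\bW_q(y,b)\bc-\int_b^y\bW_q(y,x)\be f(x)\,dx$, with $\bc$ chosen so that this vanishes at $a$. Set $u=0$ outside $(b,a)$, and apply Lemmas \ref{lem:close} and \ref{lem:dynkin}.

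(3) Suppose instead that $u'(a-)=0$ and $\bv(a)=0$ in \eqref{eq:ansatz}, and extend $u$ by the constant $u(a)$ on $[a,1]$. By Lemma \ref{lem:close} and continuity, $\bv=\bK u'$ and $\cL u=qu$ on $(b,a]$, with the left second derivative at $a$. At a global maximum of $u$ located in $(b,a]$, we have $u'=0$ and $u''\le0$, so $qu=\cL u\le0$ there. The same applies to $-u$, hence $\|u\|_\infty\le\|g\|_\infty$. Taking $g=0$ shows, as in (1), that $\bW_q^\flat(a,b)$ is invertible.

For each $a$, the choice $\bc=-\bW_q^\flat(a,b)^{-1}\bZ^\flat(a)$ therefore gives such a function, which we call $u^a$. Lemma \ref{lem:lip}, with part (2) used at the endpoint $b$, shows that $\Lip(u^a)$ stays bounded as $a\uparrow1$. By the Arzel\`a--Ascoli theorem, it suffices to identify every uniform limit point of $u^a$. By Lemma \ref{lem:stab}, such a limit point is Lipschitz, equals $g$ on $[0,b]$, and is a $C^2$ solution of $\cL u=qu$ on $(b,1)$. The function $u_{(b,1],g}$ has the same properties, by Lemma \ref{lem:reg} applied to $1-Y$. We show that their difference $w$ vanishes.

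Let $\varphi(y)=-(1-y)\log(1-y)\in[0,1]$, so that $\varphi'=1+\log(1-y)\le1$. Then
\[
\cL\varphi=-\frac{\sigma^2}2y+(\mu-\lambda y+m_+)\big(1+\log(1-y)\big)-K_-\varphi'-\int_0^\infty re^{-r}\oP_+(r)\,dr .
\]
By \eqref{eq:A}, $\mu-\lambda y+m_+\le\lambda(1-y)$. Hence $\cL\varphi\ge-C$ on $(0,1)$ for some constant $C$.

Let $\eps>0$. Since $w$ is Lipschitz and $\varphi(y)/(1-y)\to\infty$ as $y\uparrow1$, the maximum of $w+\eps\varphi$ is not attained at $1$. If it is attained in $[0,b]$, it is at most $\eps$. If it is attained at $y\in(b,1)$, then
\[
0\ge\cL(w+\eps\varphi)(y)\ge qw(y)-C\eps,
\]
so the maximum is at most $\eps(1+C/q)$. Letting $\eps\to0$ gives $w\le0$. The same argument applies to $-w$. \qed

\subsubsection*{Proof of Corollary \ref{cor:scalar}}
The right-hand side of \eqref{eq:mellin}, divided by $y^z$, is analytic for $\Re z>1$ and is $O(|z|^{-2})$ for $\Re z\ge2$. Mellin inversion and a shift of the contour give the first formula. The second is Theorem \ref{thm:exit}(1) with $g=0$ on $[0,b]$ and $g=1$ on $[a,1]$.

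Let $W_q'$ denote the derivative in the first variable. It is positive for $y\ge x$. Indeed it is positive at $y=x$, and at a first zero, \eqref{eq:sys} would make its derivative positive. Write $F_q(y)=\sum c_ny^n$, so that $c_0\ge0$ and
\[
c_n=\prod_{k=2}^n\frac{q+\eta(k-1)}{\psi(k)},\qquad n\ge1 .
\]
Since $\psi(k)\le\eta(k)$, we have $c_n\ge q/\eta(n)$ for $n\ge2$. Hence $F_q'(a)\to\infty$ as $a\uparrow1$.

Put $V_a(x)=W_q'(a,x)/F_q'(a)$. The difference $F_q(a)-c_na^nF_q(n;a)$ is a polynomial in $a$. So Lemma \ref{lem:W} gives, for all large $n$,
\[
\lim_{a\uparrow1}\int_0^aV_a(x)x^{n-1}dx=\frac1{c_n\psi(n)} .
\]
By the method of moments, $V_a(x)\,dx$ converges to a measure $\varrho$ on $(0,1]$, against continuous functions that vanish near $0$. This measure has the stated moments, and they determine it.

Uniqueness for \eqref{eq:sys} shows that, for $y\ge x$,
\[
F_q(y)=F_q(x)+\int_x^yW_q(y,s)f_{F_q,x}(s)\,ds+\frac{\sigma^2}2x(1-x)F_q'(x)W_q(y,x).
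\]
Differentiating at $y=a$ and dividing by $F_q'(a)$, we obtain
\[
1=\int_x^aV_a(s)f_{F_q,x}(s)\,ds+\frac{\sigma^2}2x(1-x)F_q'(x)V_a(x).
\]
The function $f_{F_q,x}(s)$ is non-negative and jointly continuous in $(x,s)$. Hence $V_a$ is bounded on compact subsets of $(0,1)$, uniformly in $a$, and so $\varrho$ has no atom in $(0,1)$. The same identity then shows that $V_a$ converges pointwise to a continuous function $V$, which is a density of $\varrho$ on $(0,1)$.

It follows that $Z'(a)/F_q'(a)\to\int_{(b,1]}f_{g,b}\,d\varrho$. For $g=1$ this limit is $q\varrho((b,1])$, which is positive because the ratio of consecutive moments of $\varrho$ tends to $1$. The limit in Theorem \ref{thm:exit}(3) is finite, so $V(b)>0$, and the last formula follows. \qed

\subsection{Mean of the first passage times}

Assume $\mu>m_-$, and put
\[
G(y)=\sum_{n\ge1}d_ny^n,\qquad d_n=\frac{\eta(1)\cdots\eta(n-1)}{\psi(1)\cdots\psi(n)} .
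\]

\begin{theorem}\label{thm:mean}
Let $\mu>m_-$ and $0\le y<a<1$. For every $\Pi_+$ we have $\E_y[T_a]\le G(a)-G(y)$, with equality if $\Pi_+=0$. If $\Pi_+$ is matrix-exponential, then all moments of $T_a$ are finite and
\[
\E_y[T_a]=\be^\top\Big(\bF_0(0;y)\bF_0(0;a)^{-1}\mathbf G(a)-\mathbf G(y)\Big),\qquad\mathbf G(y)=y\,\bF_0(1;y)\bP(1)^{-1}\be .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:tele} with $N=0$, $q=0$ and $z=1$, we have $\cJ G=1$. Since $G$ is increasing, $\cL G(\cdot\wedge a)\ge1$ on $[0,a)$. Lemma \ref{lem:dynkin} with $q=0$ gives the bound.

In particular $T_a$ is almost surely finite. So the proof of Theorem \ref{thm:main} also works for $q=0$, with the matrix $\bF_0(0;\cdot)$, which equals $\Id$ at $0$. Thus $\bF_0(0;a)$ is invertible, and $\be^\top\bF_q(0;y)\bF_q(0;a)^{-1}\be$ is analytic near $q=0$. This gives the finiteness of all moments. Finally, $\bM_q(1)\be=q\bP(1)^{-1}\be$, so $\bF_q(0;y)\be=\be+q\mathbf G(y)+O(q^2)$. Differentiating at $q=0$ gives the formula, which reduces to $G(a)-G(y)$ for $N=0$.
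\end{proof}

The case $\Pi_+=0$ extends \cite[Theorem 3.2]{DPS} to the range $\mu>m_-$.

\section{Firing activity of the Jacobi process with two-sided jumps}\label{sec:firing}

With reset value $y$ and threshold $a$, the inter-spike intervals are independent copies of $T_a$, and the firing rate is $1/\E_y[T_a]$. In this section $\mu>m_-$.

\subsection{Example: exponential excitatory jumps}
Let $\oP_+(r)=\alpha e^{-\beta r}$ with $\alpha,\beta>0$, and let $\Pi_-$ be arbitrary. Then $N=1$ and
\[
\bM_q(n)=\frac1{\psi(n)}\begin{pmatrix}q+\eta(n-1)&-\alpha\\-q-\eta(n-1)&\alpha+(1+\beta/n)\psi(n)\end{pmatrix}.
\]
If $F_{ij}$ denote the entries of $\bF_q(0;\cdot)$, Theorem \ref{thm:main} becomes
\[
\E_y[e^{-qT_a}]=\frac{F_{00}(y)F_{11}(a)-F_{01}(y)F_{10}(a)}{F_{00}(a)F_{11}(a)-F_{01}(a)F_{10}(a)} .
\]
By Theorem \ref{thm:iff}, this cannot be reduced to a single ratio as in \eqref{eq:DPS}.

\subsection{Example: inhibitory jumps only}
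Let $\Pi_+=0$. Then
\[
F_q(0;y)=1+qG(y)+q^2G_2(y)+O(q^3),\qquad G_2(y)=\sum_{n\ge2}d_ny^n\sum_{k=1}^{n-1}\frac1{\eta(k)} .
\]
Expanding the logarithm of the Laplace transform gives
\[
\operatorname{Var}_y(T_a)=G(a)^2-G(y)^2-2\big(G_2(a)-G_2(y)\big).
\]

In \cite{DPS}, raising the excitatory input rate raises $\mu$ linearly and leaves $\lambda-\mu$ unchanged. So let $\mu\to\infty$ with $\lambda-\mu$, $\sigma$ and $\Pi_-$ fixed. We have $1\le\eta(k)/\psi(k)\le\lambda/(\mu-m_-)$ for all $k\ge1$, and the upper bound tends to $1$. Also $\psi(n)\ge n(\mu-m_-)$ and $\psi(n)/\mu\to n$. By dominated convergence, $\mu G(y)\to-\log(1-y)$. Hence
\[
\frac1{\E_y[T_a]}\sim\frac{\mu}{\log\frac{1-y}{1-a}} .
\]
The firing rate is thus asymptotically linear. The saturation suggested by the numerical study in \cite[Section 4]{DPS} does not persist in this limit. By Theorem \ref{thm:mean}, adding upward jumps can only increase the rate.

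\section{Conclusions}

The ratio formula of \cite{DPS} extends to two-sided jumps in matrix form, on the whole range \eqref{eq:A} where the process exists. The smallest possible size of the matrix is one more than the minimal order of the upward jump measure. The shifted series $\bF_q(z;y)$ gives the Mellin transform of the scale matrix, and hence the exit law from an interval.

When neither jump measure is matrix-exponential, we obtain the exit law only as a limit of explicit expressions. Theorem \ref{thm:iff} rules out a finite formula with separated variables, but not representations of other kinds. We have not treated the case $\sigma=0$.

\appendix

\section{Approximation of the upward jump measure}

\begin{lemma}\label{lem:kant}
The function $\oP_+^{(N)}$ is non-negative and non-increasing. It satisfies $\int_0^\infty e^{-r}\oP_+^{(N)}(r)\,dr=m_+$, and \eqref{eq:epsN} holds.
\end{lemma}

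\begin{proof}
Put $\chi(t)=\oP_+(-\log t)$, a non-decreasing function on $(0,1)$ with integral $m_+$. Then $\oP_+^{(N)}(-\log t)=P_N\chi(t)$, where
\[
P_N\chi(t)=\E[\chi(\xi_t)],\qquad\xi_t=(B+U)/N .
\]
Here $B$ is binomial with parameters $N-1$ and $t$, and $U$ is an independent uniform variable on $(0,1)$. The operator $P_N$ preserves positivity, monotonicity and integrals over $(0,1)$. In particular it is a contraction of $L^1(0,1)$. Moreover,
\[
\E[(\xi_t-t)^2]=N^{-2}\Big((N-1)t(1-t)+\tfrac1{12}+\big(\tfrac12-t\big)^2\Big)\le\frac1{3N} .
\]
For a step function $h=\mathbf 1_{(t_0,1)}$, Chebyshev's inequality gives
\[
\|P_Nh-h\|_1\le\int_{\mathbb R}\min\Big(1,\frac1{3Ns^2}\Big)ds=\frac4{\sqrt{3N}}\le\frac3{\sqrt N}.
\]
The function $\chi\wedge R$ is a mixture of such steps with total weight at most $R$. The remainder $(\chi-R)^+$ contributes at most twice its integral.
\end{proof}

\section{Tails whose translates span a finite-dimensional space}

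The following is a form of Kronecker's theorem on Hankel operators of finite rank.

\begin{lemma}\label{lem:kron}
Suppose that the functions $h_t=\oP_+(t+\cdot)$ on $[0,\infty)$, $0<t<t_0$, span a space of dimension at most $N$. Then $\Pi_+$ is matrix-exponential of order $N$.
\end{lemma}

\begin{proof}
Let $E_\eps$ be the span of the $h_t$ with $0<t<\eps$. These spaces increase with $\eps$ and have dimension at most $N$, so $E_\eps=E_{2\eps}=:E$ for some small $\eps$. Then $E$ is invariant under the shifts $S_rf=f(r+\cdot)$ for $0\le r<\eps$, and hence for all $r\ge0$.

The elements of $E$ are bounded and right-continuous, and $E$ has finite dimension. So $(S_r)$ is a bounded continuous semigroup on $E$. Thus $S_r=e^{-rA}$, where the eigenvalues of $A$ have non-negative real parts. The vector $\gamma=e^{tA}h_t$ does not depend on $t>0$. If $\alpha$ denotes evaluation at $0$, then $\oP_+(t)=\alpha e^{-tA}\gamma$. If $\dim E<N$, we pad $\alpha$, $A$ and $\gamma$ with zeros.
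\end{proof}

\end{document}
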